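\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage{stmaryrd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\dd}{\,{\rm d}}
\newcommand{\curl}{\operatorname{curl}}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\jump}[1]{\llbracket #1\rrbracket}
\numberwithin{equation}{section}

\begin{document}
\title[Layer-Corrected Morley-Wang-Xu Element Method]{A uniformly first order Morley-Wang-Xu element method for a fourth order elliptic singular perturbation problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Fourth order elliptic singular perturbation problem, Morley-Wang-Xu element, Boundary layers, Uniform convergence, Lower bounds}

\begin{abstract}
A layer-corrected Morley-Wang-Xu (MWX) element method is developed for the clamped problem $\varepsilon^2\Delta^2u-\Delta u=f$ on a convex polytope in any dimension. It has the standard MWX stiffness matrix, and the correction is explicit in terms of one discrete Poisson solution. On shape regular meshes the energy error is proved to be $O(h)\|f\|_0$ uniformly for $0<\varepsilon\leq1$, whereas the uniform rate known for $L^2$ data is $O(h^{1/2})$. The proof rests on an expansion of $u$ up to its third derivatives which requires only $f\in L^2$. Two lower bounds complete the analysis. On quasi-uniform meshes no piecewise polynomial approximation of fixed degree has a uniform rate above one half, and for $L^2$ data no linear space of dimension $O(h^{-d})$ has a uniform rate above one.
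\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the approximation of the fourth order elliptic singular perturbation problem
\begin{equation}\label{problem}
\begin{cases}
\varepsilon^2\Delta^{2}u-\Delta u=f & \textrm{in}~\Omega,\\
u=\partial_nu=0 & \textrm{on}~\partial\Omega
\end{cases}
\end{equation}
by the Morley-Wang-Xu (MWX) element \cite{Morley,WangXu}. Here $\Omega$ is a bounded convex polytope in $\mathbb R^d$, $d\geq2$, $f\in L^2(\Omega)$ and $0<\varepsilon\leq1$. As $\varepsilon\to0$, $u$ tends to the solution $u^0\in H_0^1(\Omega)$ of $-\Delta u^0=f$, and the loss of one boundary condition creates layers of width $\varepsilon$.

Nilssen, Tai and Winther \cite{NTW} constructed a nonconforming element whose energy error is $O(h^{1/2})\|f\|_0$ uniformly in $\varepsilon$. The same rate holds for the modified Morley method \cite{WangXuHu} and the $C^0$ interior penalty method \cite{BrennerNeilan}. Huang, Shi and Wang \cite{HSW} reached it with the unmodified MWX stiffness matrix, by passing the load through the Lagrange approximation $w_h$ of $u^0$ of degree $\ell=1$ or $2$. Adding Nitsche's technique in the manner of \cite{GLN}, they obtained for $2\leq s\leq3$ \cite[Theorem~4.3]{HSW}
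\begin{equation}\label{intro:old}
\interleave u-u_h\interleave_{\varepsilon,h}\lesssim\min\{\varepsilon^{1/2},h^{1/2}\}\|f\|_0+h^{\min\{s-1,\ell\}}\|u^0\|_s .
\end{equation}

Layer-robust estimates have since been proved for a hybrid high-order method \cite{DongErn}, for mixed methods \cite{HuangTang,HuangZhao} and for a decoupled method \cite{CuiHuang}. Like \eqref{intro:old}, they recover the optimal order when $\varepsilon$ is much smaller than $h$. However, the error of any such method is at least of order $h^{1/2}$ when $\varepsilon$ is a small multiple of $h$; see Theorem~\ref{thm:poly}. Higher uniform rates are known on Shishkin meshes of a square \cite{FRW,MengStynes}. They rely on pointwise decompositions of $u$, and do not cover $L^2$ data or general polytopes.

We remove the half order barrier without changing the mesh, the unknowns or the stiffness matrix. Let $\rho_i$ be the distance to the hyperplane of the $i$th facet of $\Omega$, and $\nu_i=\nabla\rho_i$. From $w_h$ we form, element by element,
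\[
L_h=\varepsilon\sum_i(\partial_{\nu_i}w_h)\exp(-\rho_i/\varepsilon).
\]
Our approximation is $u_h=z_h+L_h-I_hL_h$, where $I_h$ is the elementwise MWX interpolation and $z_h$ solves the standard MWX system with a corrected right hand side. No penalty parameter is involved. The main result, Theorem~\ref{thm:main}, states that on shape regular meshes
\begin{equation}\label{intro:new}
\interleave u-u_h\interleave_{\varepsilon,h}\lesssim\min\{\varepsilon,h\}\|f\|_0+h^{\min\{s-1,\ell\}}\|u^0\|_s .
\end{equation}
Thus the layer factor in \eqref{intro:old} is squared. In particular, the error is $O(h)\|f\|_0$ for all $\varepsilon\in(0,1]$ and all $f\in L^2(\Omega)$. This uniform rate is the best possible for any linear space of dimension $O(h^{-d})$, even one adapted to $\varepsilon$. On quasi-uniform meshes we also prove the balanced estimate $\varepsilon^{1/2}|u-u_h|_{2,h}\lesssim h^{1/2}\|f\|_0$. In this seminorm piecewise polynomials do not converge uniformly at all.

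The exponential profile is classical \cite{VishikLyusternik}, and so is the idea of putting layer functions into a discretization. See \cite{HanKellogg} for second order equations and \cite{LiuHuang} for a tailored finite point scheme for a fourth order equation. The use of $w_h$ in the load, and the decoupled solver, are taken from \cite{HSW}. The new analytical ingredient is Theorem~\ref{thm:expansion}. The usual regularity estimate is
\begin{equation}\label{intro:reg}
|u-u^0|_1+\varepsilon|u|_2+\varepsilon^2|u|_3\lesssim\varepsilon^{1/2}\|f\|_0,
\end{equation}
see \cite{NTW,GLN}, and \cite{LMZ} for a counterpart in any dimension. We show that the factor $\varepsilon^{1/2}$ improves to $\varepsilon$ once explicit layer terms, involving only $\nabla u^0$, are subtracted from the derivatives of $u$. No compatibility condition at edges or vertices is needed.

Section~2 collects notation, interpolation operators and two regularity tools. The expansion of $u$ is derived in Section~3. In Section~4 we define the method and prove \eqref{intro:new}. Section~5 contains the lower bounds, and Section~6 gives formulations suited to computation. The paper is theoretical: integrals are assumed to be evaluated exactly, and no experiments are reported.

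\section{Interpolation Operators and Regularity}

\subsection{Notation}
We write $\|\cdot\|_{k,G}$, $|\cdot|_{k,G}$ and $(\cdot,\cdot)_G$ for the norm and seminorm of $H^k(G)$ and the $L^2(G)$ inner product, and drop $G$ when $G=\Omega$. Further, $\|\cdot\|_{\infty,G}$ is the maximum norm, $Q_Gv$ is the mean of $v$ over $G$, and $\osc_Gv:=\sup_Gv-\inf_Gv$. For a ball $B$, $\lambda B$ is the concentric ball with $\lambda$ times the radius.

Let $\Gamma_1,\dots,\Gamma_m$ be the closed facets of $\Omega$, with unit inward normals $\nu_i$. Let $\rho_i$ be the affine function with gradient $\nu_i$ that vanishes on $\Gamma_i$. Then $\Omega=\bigcap_i\{\rho_i>0\}$, and none of these constraints is redundant. Put
\[
\phi_i:=\exp(-\rho_i/\varepsilon).
\]

Let $\mathcal T_h$ be a conforming shape regular simplicial mesh of $\Omega$, with faces $\mathcal F_h$ and boundary faces $\mathcal F_h^\partial$. The letter $e$ denotes a $(d-2)$-dimensional face. Set $h_G:=\operatorname{diam}G$ and $h:=\max_Kh_K$. Each $F\in\mathcal F_h$ carries a unit normal $n_F$, which is outward on $\partial\Omega$. If $n_F$ points from $K^+$ to $K^-$, then $\jump v:=v|_{K^+}-v|_{K^-}$ and $\{v\}:=(v|_{K^+}+v|_{K^-})/2$. On boundary faces both symbols mean the trace. A subscript $h$ on a derivative or seminorm means that it is taken elementwise. As in \cite{HSW},
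\[
\|v\|_{\varepsilon,h}^2:=\varepsilon^2|v|_{2,h}^2+|v|_{1,h}^2,\qquad
\interleave v\interleave_{\varepsilon,h}^2:=\|v\|_{\varepsilon,h}^2+\varepsilon^2\sum_{F\in\mathcal F_h^\partial}h_F^{-1}\|\partial_nv\|_{0,F}^2 .
\]
Unless stated otherwise, the constant hidden in $\lesssim$ depends only on $\Omega$ and the shape regularity. By convexity \cite{Grisvard},
\begin{equation}\label{eq:H2}
\|u^0\|_2\lesssim\|f\|_0 .
\end{equation}
For $G=\Omega$ or $G\in\mathcal T_h$, extending $v\in H^1(G)$ to $\mathbb R^d$ and applying the scaled trace inequality on the level sets of $\rho_i$ gives
\begin{equation}\label{eq:layertrace}
\|\phi_iv\|_{0,G}^2\lesssim\varepsilon\big(h_G^{-1}\|v\|_{0,G}^2+h_G|v|_{1,G}^2\big).
\end{equation}

\subsection{Interpolation operators}
The MWX element \cite{WangXu} has the shape functions $\mathbb P_2(K)$ and the degrees of freedom $Q_ev$ and $Q_F\partial_{n_F}v$ for $e,F\subset\partial K$. Let $V_{h0}$ be the space of piecewise quadratics whose degrees of freedom are single-valued and vanish on $\partial\Omega$. Let $W_h\subset H_0^1(\Omega)$ be the Lagrange space of degree $\ell\in\{1,2\}$. By scaling, for $p\in\mathbb P_2(K)$,
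\begin{equation}\label{eq:scaling}
|p|_{1,K}+h_K|p|_{2,K}\lesssim h_K^{d/2}\Big(h_K^{-1}\max_e|Q_ep|+\max_F|Q_F\partial_{n_F}p|\Big).
\end{equation}

For $v\in H^2(K)$, let $I_Kv\in\mathbb P_2(K)$ have the same degrees of freedom as $v$. Set $(I_hv)|_K:=I_K(v|_K)$. We apply $I_h$ to discontinuous functions as well, and note that $I_hH_0^2(\Omega)\subset V_{h0}$. By the divergence theorem on $F$, the degrees of freedom on $\overline F$ determine $Q_F\nabla v$. Hence
\begin{equation}\label{eq:commute}
\nabla I_Kv=\Pi_K\nabla v,\qquad\nabla^2I_Kv=Q_K\nabla^2v,
\end{equation}
where $\Pi_K$ is the Crouzeix-Raviart interpolation onto $\mathbb P_1(K)$, which preserves face means. It satisfies
\begin{equation}\label{eq:CR}
\|q-\Pi_Kq\|_{0,K}\lesssim\min\big\{h_K|q|_{1,K},\ \|q\|_{0,K}+h_K^{1/2}\|q\|_{0,\partial K}\big\}.
\end{equation}
For the same reason, $Q_F\jump{\nabla_hv_h}=0$ for all $v_h\in V_{h0}$ and $F\in\mathcal F_h$. The Poincar\'e and inverse inequalities then yield
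\begin{equation}\label{eq:jumps}
\sum_{F\in\mathcal F_h}h_F^{-1}\|\jump{\nabla_hv_h}\|_{0,F}^2\lesssim|v_h|_{2,h}^2,\qquad
\sum_{F\in\mathcal F_h}h_F\|\jump{\nabla_hv_h}\|_{0,F}^2\lesssim|v_h|_{1,h}^2 .
\end{equation}
Nodal averaging of $v_h\in V_{h0}$ (see \cite[Section~2.2]{HSW}) shows
\begin{equation}\label{eq:connect}
\inf_{v\in H_0^1(\Omega)}|v_h-v|_{1,h}\lesssim\min\{|v_h|_{1,h},\,h|v_h|_{2,h}\}.
\end{equation}

\subsection{Regularity}
The first tool is a local Hardy inequality for functions that vanish on one facet.

\begin{lemma}\label{lem:hardy}
There is $\Lambda\geq1$, depending only on $\Omega$, with the following property. If a ball $B$ meets $\Gamma_i$ and $v\in H^1(\Omega)$ vanishes on $\Gamma_i$, then
\[
\|v/\rho_i\|_{0,B\cap\Omega}\lesssim|v|_{1,\Lambda B\cap\Omega}.
\]
\end{lemma}
\begin{proof}
Moving a relative interior point of $\Gamma_i$ slightly outwards, we find $x^*$ with $\rho_i(x^*)<0$ and $\rho_k(x^*)>0$ for $k\neq i$. For $x\in\Omega$, the segment from $x^*$ to $x$ enters $\Omega$ at a point $\pi(x)\in\Gamma_i$, and
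\[
\rho_i(x)\leq|x-\pi(x)|=\frac{\rho_i(x)\,|x-x^*|}{\rho_i(x)-\rho_i(x^*)}\leq C\rho_i(x).
\]
For $x\in B\cap\Omega$, the segment $(\pi(x),x]$ therefore lies in $\Lambda B\cap\Omega$ with $\Lambda=1+2C$. Apply the one-dimensional Hardy inequality on these rays and integrate in polar coordinates about $x^*$. The Jacobian is bounded above and below on $\Omega$, which gives the claim.
\end{proof}

The second tool is the $H^3$ regularity of the biharmonic equation. It is well known for $d=2,3$. To cover every $d$, we deduce it from two published results.
\begin{itemize}
\item[(G)] On a convex polygon, $\Delta^2$ is an isomorphism from $H^3\cap H_0^2$ onto $H^{-1}$ \cite[Corollary~7.3.2.5]{Grisvard}.
\item[(MM)] Let $O\in\partial\Omega$, $0<R<h_\Omega/10$, $v\in H_0^2(\Omega)$ and $\Delta^2v\in C_0^\infty(\Omega\setminus B(O,10R))$. Then $|\nabla^2v|^2\leq C(d)R^{-4}Q_A(v^2)$ on $B(O,R/5)\cap\Omega$, where $A=\{x\in\Omega:R/2\leq|x-O|\leq5R\}$ \cite[Theorem~1.1]{MM}.
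\end{itemize}
The zero extension of $v$ vanishes on half of $B(O,5R)$, and $|A|\gtrsim R^d$. So (MM) and the Friedrichs inequality give
\begin{equation}\label{eq:MM}
\|\nabla^2v\|_{\infty,B(O,R/5)\cap\Omega}\lesssim R^{-d/2}|v|_{2,B(O,5R)\cap\Omega}.
\end{equation}

\begin{lemma}\label{lem:H3}
If $v\in H_0^2(\Omega)$ and $\Delta^2v=\div q$ with $q\in L^2(\Omega;\mathbb R^d)$, then $v\in H^3(\Omega)$ and $|v|_3\lesssim\|q\|_0$.
\end{lemma}
\begin{proof}
By (G) we may assume $d\geq3$. Let $W$ be the plane, a half-plane or a convex sector. Then
\begin{equation}\label{eq:wedge}
\|w\|_{3,W}\lesssim\|(1-\Delta)^2w\|_{-1,W}\quad\forall~w\in H_0^2(W).
\end{equation}
Indeed, the energy estimate controls $\|w\|_{2,W}$, and (G) applies to the pieces of $w$ in a partition of unity of unit scale, since the commutators have order three. The estimate \eqref{eq:wedge} carries over to $W\times\mathbb R^{d-2}$. To see this, take the Fourier transform in the last $d-2$ variables, dilate $W$ by $(1+|\xi|^2)^{1/2}$, apply \eqref{eq:wedge}, and integrate in $\xi$.

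Let $r(x)$ be the third smallest of the numbers $\rho_i(x)$. It is $1$-Lipschitz, and $r\geq\operatorname{dist}(\cdot,\partial\Omega)$ in $\Omega$. For $x\in\Omega$ let $B=B(x,c_0r(x))$ with a small fixed $c_0$. Inside $3B$, $\Omega$ coincides with one of finitely many sets $W\times\mathbb R^{d-2}$, up to a rigid motion. Cutting off in $2B$ and scaling, we get
\[
|v|_{3,B\cap\Omega}\lesssim\|q\|_{0,3B\cap\Omega}+r(x)^{-1}|v|_{2,3B\cap\Omega}.
\]
Here the lower order terms are removed by subtracting an affine function if $2B\subset\Omega$, and by the Friedrichs inequality on $3B$ otherwise. A Whitney covering gives
\begin{equation}\label{eq:whitney}
|v|_3\lesssim\|q\|_0+\|r^{-1}\nabla^2v\|_0 .
\end{equation}

Three of the $\rho_i$ with linearly dependent gradients have no common zero. Otherwise one of them would be a nonnegative combination of the other two, hence redundant. Consequently, for every ball $B'$ of radius $R\leq h_\Omega$,
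\begin{equation}\label{eq:volume}
|\{x\in B'\cap\Omega:r(x)<t\}|\lesssim t^3R^{d-3}.
\end{equation}
Let $\Omega_k:=\{x\in\Omega:2^{-k-1}<r(x)<2^{-k}\}$ and $q_k:=q1_{\Omega_k}$. Write $v=\sum_kv_k$, where $v_k\in H_0^2(\Omega)$ solves $\Delta^2v_k=\div q_k$. By Hardy's inequality in $H_0^1(\Omega)$,
\[
|v_k|_2^2\leq\|rq_k\|_0\|r^{-1}\nabla v_k\|_0\lesssim2^{-k}\|q_k\|_0|v_k|_2 .
\]
Let $\Omega_k\neq\varnothing$ and $R=2^{-k}/50$. If $2^{-j}\leq R/10$, cover $\Omega_j$ by balls $B(O,R/5)$ whose centers are $R/10$-separated points of $\partial\Omega$ with $r(O)<R/5$. The balls $B(O,10R)$ miss $\Omega_k$, so \eqref{eq:MM} holds for $v_k$ by the density of $C_0^\infty(\Omega_k)$ in $L^2(\Omega_k)$. With \eqref{eq:volume} this gives $|v_k|_{2,\Omega_j}\lesssim2^{-3(j-k)/2}|v_k|_2$. For the remaining $j$ we use $|v_k|_{2,\Omega_j}\leq|v_k|_2$. In both cases
\[
2^j|v_k|_{2,\Omega_j}\lesssim2^{-|j-k|/2}\|q_k\|_0 .
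\]
Young's inequality for sequences yields $\|r^{-1}\nabla^2v\|_0\lesssim\|q\|_0$, and \eqref{eq:whitney} completes the proof.
\end{proof}

\section{Expansion of the Boundary Layers}

For a piecewise $H^2$ function $v$, define the tensor fields
\begin{equation}\label{eq:S}
S_k(v):=\varepsilon\sum_{i=1}^m(\nu_i\cdot\nabla_hv)\,\nabla^k\phi_i,\qquad k=0,1,2,3.
\end{equation}
Only the exponentials are differentiated $k$ times here, which is why no extra regularity of $v$ is needed. Let $\operatorname{tr}$ denote the contraction of the last two indices. Since $\varepsilon^2\Delta\phi_i=\phi_i$,
\begin{equation}\label{eq:cancel}
S_1(v)=\varepsilon^2\operatorname{tr}S_3(v).
\end{equation}
Put $g_i:=\partial_{\nu_i}u^0\in H^1(\Omega)$ and
\[
M:=|\nabla u^0|+|\nabla^2u^0|+\sum_{i=1}^m\rho_i^{-1}|\nabla u^0-g_i\nu_i| .
\]

\begin{lemma}\label{lem:M}
We have $\|M\|_0\lesssim\|f\|_0$, and
\begin{equation}\label{eq:edge}
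|\nabla u^0|\lesssim(\rho_i+\rho_k)M\quad\textrm{in }\Omega\quad\textrm{for }i\neq k.
\end{equation}
Moreover, there are $G_1,\dots,G_m\in H^1(\Omega)$ such that, for each $i$,
\begin{equation}\label{eq:G}
|G_i|\leq|\nabla u^0|,\qquad|\nabla G_i|\lesssim M,\qquad|G_i-g_i|+\sum_{k\neq i}|G_k|\lesssim\rho_iM .
\end{equation}
\end{lemma}
\begin{proof}
The tangential gradient $\nabla u^0-g_i\nu_i$ vanishes on $\Gamma_i$. So the bound on $M$ follows from \eqref{eq:H2} and Lemma~\ref{lem:hardy} with $B\supset\Omega$. If $\nu_k=-\nu_i$, then $\rho_i+\rho_k$ is a positive constant and \eqref{eq:edge} is clear. Otherwise $\nu_i$ and $\nu_k$ are independent, and \eqref{eq:edge} follows from
\[
|\nabla u^0|\lesssim|\nabla u^0-g_i\nu_i|+|\nabla u^0-g_k\nu_k| .
\]
Let $\chi_i:=\rho_i^{-1}/\sum_k\rho_k^{-1}$ and $G_i:=\chi_ig_i$. Then $\sum_i\chi_i=1$, and $\chi_k\leq\rho_i/(\rho_i+\rho_k)$ for $k\neq i$. Also
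\[
|\nabla\chi_i|=\Big|\sum_{k\neq i}\chi_i\chi_k\Big(\frac{\nu_k}{\rho_k}-\frac{\nu_i}{\rho_i}\Big)\Big|\leq\sum_{k\neq i}\frac1{\rho_i+\rho_k}.
\]
Together with \eqref{eq:edge}, these bounds give \eqref{eq:G}.
\end{proof}

Next we build a smooth clamped function with the expected layers. Local profiles are glued at scale $\varepsilon$, as in the partition of unity method \cite{MelenkBabuska}.

\begin{lemma}\label{lem:U}
There is $U\in C^\infty(\overline\Omega)\cap H_0^2(\Omega)$ such that
\[
\|\nabla U-\nabla u^0-S_1(u^0)\|_0+\sum_{k=2}^3\varepsilon^{k-1}\|\nabla^kU-S_k(u^0)\|_0\lesssim\varepsilon\|f\|_0 .
\]
\end{lemma}
\begin{proof}
Cover $\overline\Omega$ by open balls $B_j$ of radius $\varepsilon$ which meet $\Omega$ and have centers in the lattice $(\varepsilon/\sqrt d)\mathbb Z^d$. Take $\zeta_j\in C_0^\infty(B_j)$ with $\sum_j\zeta_j=1$ on $\overline\Omega$ and $|\nabla^k\zeta_j|\lesssim\varepsilon^{-k}$ for $k\leq3$. The sets $D_j:=\Lambda B_j\cap\Omega$ have bounded overlap. They are convex, so their Poincar\'e constants are $O(\varepsilon)$.

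We choose an affine function $p_j$ and constants $c_{ij}$ such that
\begin{equation}\label{eq:local}
\varepsilon^{-1}\|u^0-p_j\|_{0,B_j\cap\Omega}+|u^0-p_j|_{1,B_j\cap\Omega}+\sum_i\|G_i-c_{ij}\|_{0,B_j\cap\Omega}\lesssim\varepsilon\|M\|_{0,D_j},
\end{equation}
and such that
\[
U_j:=p_j-\varepsilon\sum_ic_{ij}(1-\phi_i)
\]
vanishes together with its gradient on $B_j\cap\partial\Omega$. There are three cases.

\emph{(a) $B_j$ meets no facet.} Then $B_j\subset\Omega$. Take $c_{ij}=Q_{B_j}G_i$, and let $p_j$ match the means of $u^0$ and $\nabla u^0$ on $B_j$. The Poincar\'e inequality and \eqref{eq:G} give \eqref{eq:local}.

\emph{(b) $B_j$ meets exactly one facet $\Gamma_i$.} With $a=Q_{D_j}g_i$, take $p_j=a\rho_i$, $c_{ij}=a$, and $c_{kj}=0$ for $k\neq i$. Then $U_j=a(\rho_i-\varepsilon+\varepsilon\phi_i)$ vanishes with its gradient on $\Gamma_i$. On $D_j$ we have $\rho_i\lesssim\varepsilon$, and therefore
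\[
|\nabla(u^0-p_j)|+\sum_k|G_k-c_{kj}|\lesssim|g_i-a|+\varepsilon M .
\]
By the Poincar\'e inequality, the right hand side has $L^2(D_j)$ norm $\lesssim\varepsilon\|M\|_{0,D_j}$. The first term of \eqref{eq:local} is then bounded by Lemma~\ref{lem:hardy}, applied to $u^0-p_j$.

\emph{(c) $B_j$ meets at least two facets.} Take $p_j=0$ and all $c_{ij}=0$. By \eqref{eq:edge} and \eqref{eq:G}, $|G_i|\leq|\nabla u^0|\lesssim\varepsilon M$ on $D_j$. Lemma~\ref{lem:hardy} again bounds the first term of \eqref{eq:local}.

Now set $U:=\sum_j\zeta_jU_j\in C^\infty(\overline\Omega)\cap H_0^2(\Omega)$. Define
\[
T_0:=u^0-\varepsilon\sum_iG_i(1-\phi_i),\qquad T_1:=\nabla u^0+\varepsilon\sum_iG_i\nabla\phi_i,
\]
and $T_k:=\varepsilon\sum_iG_i\nabla^k\phi_i$ for $k=2,3$. Since $|\nabla^k\phi_i|=\varepsilon^{-k}\phi_i\leq\varepsilon^{-k}$ in $\Omega$, \eqref{eq:local} implies
\[
\|\nabla^kU_j-T_k\|_{0,B_j\cap\Omega}\lesssim\varepsilon^{2-k}\|M\|_{0,D_j},\qquad0\leq k\leq3 .
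\]
The Leibniz rule and $\sum_j\nabla^l\zeta_j=0$ for $l\geq1$ give
\[
|\nabla^kU-T_k|\lesssim\sum_j\sum_{l=0}^k|\nabla^{k-l}\zeta_j|\,|\nabla^lU_j-T_l| .
\]
Hence $\|\nabla^kU-T_k\|_0\lesssim\varepsilon^{2-k}\|M\|_0$. It remains to replace $G_i$ by $g_i$ in $T_1,T_2,T_3$. By \eqref{eq:G}, the change is bounded by
\[
\varepsilon|G_i-g_i|\,|\nabla^k\phi_i|\lesssim\varepsilon^{1-k}\rho_i\phi_iM\leq\varepsilon^{2-k}M .\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:expansion}
Let $u$ solve \eqref{problem} with $f\in L^2(\Omega)$, and define $R_1,R_2,R_3$ by
\[
\nabla u=\nabla u^0+S_1(u^0)+R_1,\qquad\nabla^ku=S_k(u^0)+R_k\quad(k=2,3).
\]
Then
\begin{equation}\label{eq:R}
\|R_1\|_0+\varepsilon\big(|R_1|_1+\|R_2\|_0\big)+\varepsilon^2\big(|R_2|_1+\|R_3\|_0\big)\lesssim\varepsilon\|f\|_0 .
\end{equation}
Furthermore, $\sigma:=\nabla u-\nabla u^0-\varepsilon^2\nabla\Delta u$ satisfies
\begin{equation}\label{eq:sigma}
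\div\sigma=0,\qquad\|\sigma\|_0\lesssim\varepsilon\|f\|_0 .
\end{equation}
\end{theorem}
\begin{proof}
Let $q:=\nabla U-\nabla u^0-\varepsilon^2\nabla\Delta U$. The layer terms in $q$ cancel by \eqref{eq:cancel}, so Lemma~\ref{lem:U} gives $\|q\|_0\lesssim\varepsilon\|f\|_0$. The function $z:=u-U\in H_0^2(\Omega)$ solves
\[
\varepsilon^2\Delta^2z-\Delta z=\div q .
\]
Testing with $z$ gives $|z|_1+\varepsilon|z|_2\lesssim\|q\|_0$. Then Lemma~\ref{lem:H3} gives $\varepsilon^2|z|_3\lesssim\|q+\nabla z\|_0\lesssim\|q\|_0$. With Lemma~\ref{lem:U} we obtain $\|R_k\|_0\lesssim\varepsilon^{2-k}\|f\|_0$ for $k=1,2,3$.

The bounds on $|R_1|_1$ and $|R_2|_1$ follow from \eqref{eq:H2} and
\[
|\nabla R_k-R_{k+1}|\lesssim\varepsilon^{1-k}|\nabla^2u^0|,\qquad k=1,2 .
\]
Finally, $\div\sigma=0$ by the equations for $u$ and $u^0$, and $\sigma=R_1-\varepsilon^2\operatorname{tr}R_3$ by \eqref{eq:cancel}.
\end{proof}

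In view of \eqref{eq:layertrace}, Theorem~\ref{thm:expansion} contains \eqref{intro:reg}.

\section{Layer-Corrected Morley-Wang-Xu Element Method}

\subsection{Discrete Method}
Let $w_h\in W_h$ solve
\begin{equation}\label{eq:wh}
(\nabla w_h,\nabla\chi_h)=(f,\chi_h)\quad\forall~\chi_h\in W_h .
\end{equation}
Define the discrete layer and the correction by
\[
L_h:=S_0(w_h),\qquad\beta_h:=L_h-I_hL_h .
\]
All MWX degrees of freedom of $\beta_h$ vanish on every element. Set
\begin{align*}
A_h(v,v_h)&:=\varepsilon^2(\nabla_h^2v,\nabla_h^2v_h)+(\nabla_hv,\nabla_hv_h),\\
J_h(\tau,v_h)&:=\sum_{F\in\mathcal F_h}(\{\tau\}n_F,\jump{\nabla_hv_h})_F .
\end{align*}
The layer-corrected MWX element method seeks $u_h=z_h+\beta_h$ with $z_h\in V_{h0}$ such that
\begin{equation}\label{method}
A_h(u_h,v_h)=(\nabla w_h,\nabla_hv_h)+\varepsilon^2J_h(S_2(w_h),v_h)\quad\forall~v_h\in V_{h0}.
\end{equation}
It is uniquely solvable, because $A_h$ is an inner product on $V_{h0}$. Dropping $\beta_h$ and $J_h$ gives the method of \cite[Section~3]{HSW}. The term $\beta_h$ compensates the interpolation error of the layers, and the term $J_h$ compensates their consistency error.

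\subsection{Error Estimates}
Let $\varepsilon_K:=\min\{\varepsilon,h_K\}$, and
\[
\eta_K:=|u^0-w_h|_{1,K}+h_K|u^0-w_h|_{2,K}+\varepsilon_K|u^0|_{2,K},\qquad\eta^2:=\sum_{K\in\mathcal T_h}\eta_K^2 .
\]
By the triangle and trace inequalities,
\begin{equation}\label{eq:etaK}
\varepsilon_K|w_h|_{2,K}+h_K^{1/2}\|\nabla(u^0-w_h)\|_{0,\partial K}\lesssim\eta_K .
\end{equation}
Suppose $u^0\in H^s(\Omega)$ with $2\leq s\leq3$. C\'ea's lemma, the Scott-Zhang interpolation \cite{ScottZhang}, the local inverse inequality and \eqref{eq:H2} give
\begin{equation}\label{eq:eta}
\eta\lesssim\min\{\varepsilon,h\}\|f\|_0+h^{\min\{s-1,\ell\}}\|u^0\|_s .
\end{equation}
The choice $s=2$ is always allowed, so $\eta\lesssim h\|f\|_0$.

\begin{lemma}\label{lem:consistency}
For all $v_h\in V_{h0}$,
\[
|A_h(u-u_h,v_h)|\lesssim\big(\min\{\varepsilon,h\}\|f\|_0+\eta\big)\|v_h\|_{\varepsilon,h}.
\]
\end{lemma}
\begin{proof}
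Since $u\in H^3(\Omega)$, elementwise integration by parts gives
\[
A_h(u,v_h)=(\sigma+\nabla u^0,\nabla_hv_h)+\varepsilon^2J_h(\nabla^2u,v_h).
\]
Subtracting \eqref{method}, we find
\begin{align*}
A_h(u-u_h,v_h)={}&(\sigma,\nabla_hv_h)+\varepsilon^2J_h(R_2,v_h)\\
&+(\nabla(u^0-w_h),\nabla_hv_h)+\varepsilon^2J_h(S_2(u^0-w_h),v_h).
\end{align*}
In the first term we may subtract any $v\in H_0^1(\Omega)$ from $v_h$, because $\div\sigma=0$. In the second we may subtract $Q_FR_2$ from $R_2$ on each face. By \eqref{eq:jumps}, \eqref{eq:connect} and Theorem~\ref{thm:expansion}, these two terms are bounded by a multiple of
\[
\big(\|\sigma\|_0+\varepsilon^2|R_2|_1\big)\min\{|v_h|_{1,h},h|v_h|_{2,h}\}\lesssim\min\{\varepsilon,h\}\|f\|_0\|v_h\|_{\varepsilon,h}.
\]
The third term is at most $\eta|v_h|_{1,h}$. For the fourth, we have $|S_2(u^0-w_h)|\lesssim\varepsilon^{-1}|\nabla(u^0-w_h)|$. So \eqref{eq:etaK} and \eqref{eq:jumps} bound it by a multiple of $\eta\,\varepsilon|v_h|_{2,h}$.
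\end{proof}

We turn to the approximation error. Let $y:=u-L_h$, so that
\begin{equation}\label{eq:y}
u-\beta_h-I_hu=y-I_hy .
\end{equation}
On each $K$ the vectors $b_i:=(\nabla^2w_h)\nu_i$ are constant, and differentiation gives
\begin{align}
\nabla(y-w_h)&=R_1+\nabla(u^0-w_h)+S_1(u^0-w_h)-\varepsilon\sum_i\phi_ib_i,\label{eq:y1}\\
\nabla^2y&=R_2+S_2(u^0-w_h)+\sum_i\phi_i(b_i\otimes\nu_i+\nu_i\otimes b_i).\label{eq:y2}
\end{align}

\begin{lemma}\label{lem:approx1}
For every $K\in\mathcal T_h$,
\begin{align}
|y-I_Ky|_{1,K}&\lesssim h_K|R_1|_{1,K}+\eta_K,\label{eq:I1}\\
\varepsilon|y-I_Ky|_{2,K}&\lesssim\varepsilon\min\{\|R_2\|_{0,K},h_K|R_2|_{1,K}\}+\eta_K.\label{eq:I2}
\end{align}
Consequently,
\begin{equation}\label{eq:approx1}
\|u-\beta_h-I_hu\|_{\varepsilon,h}\lesssim h\|f\|_0 .
\end{equation}
\end{lemma}
\begin{proof}
By \eqref{eq:commute}, we have to apply $I-\Pi_K$ to \eqref{eq:y1} and $\varepsilon(I-Q_K)$ to \eqref{eq:y2}. For $R_1$ use the first bound in \eqref{eq:CR}. For $R_2$ use the stability of $Q_K$ and the Poincar\'e inequality.

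The fields $S_1(u^0-w_h)$ and $\varepsilon S_2(u^0-w_h)$ are bounded pointwise by a multiple of $|\nabla(u^0-w_h)|$. By the second bound in \eqref{eq:CR} and by \eqref{eq:etaK}, all terms with $u^0-w_h$ contribute $O(\eta_K)$.

In the terms with $b_i$ we may replace $\phi_i$ by $\phi_i-Q_K\phi_i$. Since $\osc_K\phi_i\leq\varepsilon_K/\varepsilon$, they contribute $O(\varepsilon_K|w_h|_{2,K})=O(\eta_K)$. This proves \eqref{eq:I1}--\eqref{eq:I2}. Summing over $K$ and using \eqref{eq:y} and \eqref{eq:R} gives \eqref{eq:approx1}.
\end{proof}

These two lemmas already imply the uniform rate $O(h)$. To gain the factor $\varepsilon$ when $\varepsilon<h$, we modify the interpolant on the elements that are wider than the layers.

\begin{lemma}\label{lem:approx2}
There is $v_h\in V_{h0}$ with $\|u-\beta_h-v_h\|_{\varepsilon,h}\lesssim\varepsilon\|f\|_0+\eta$.
\end{lemma}
\begin{proof}
Set
\[
\theta_K:=\eta_K+\|R_1\|_{0,K}+\varepsilon\big(|R_1|_{1,K}+\|R_2\|_{0,K}+\|M\|_{0,K}\big),\qquad\theta_F:=\sum_{K:\,F\subset\partial K}\theta_K .
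\]
By \eqref{eq:R} and Lemma~\ref{lem:M}, $(\sum_K\theta_K^2)^{1/2}\lesssim\varepsilon\|f\|_0+\eta$. Call $K$ \emph{fine} if $h_K\leq\varepsilon$, and \emph{coarse} otherwise. Define
\[
\psi|_K:=\begin{cases}y-I_Ky&\textrm{if $K$ is fine},\\ y-w_h-Q_K(y-w_h)&\textrm{if $K$ is coarse}.\end{cases}
\]
Using \eqref{eq:I1}--\eqref{eq:I2} on fine elements, and \eqref{eq:y1}--\eqref{eq:y2} with \eqref{eq:etaK} on coarse elements, we get
\begin{equation}\label{eq:psi}
|\psi|_{1,K}+\varepsilon|\psi|_{2,K}\lesssim\theta_K .
\end{equation}
We claim that, for all $F\in\mathcal F_h$ and $e\subset\partial F$,
\begin{equation}\label{eq:claim}
h_F^{-1}|Q_e\jump\psi|+|Q_F\jump{\partial_{n_F}\psi}|\lesssim h_F^{-d/2}\theta_F .
\end{equation}

Suppose first that $F$ belongs to a fine element. All degrees of freedom of $\psi$ vanish on fine elements. A coarse neighbor $K$ has $h_K\lesssim\varepsilon$ and $Q_K\psi=0$. So \eqref{eq:claim} follows from the scaled trace and Poincar\'e inequalities and \eqref{eq:psi}.

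Now let all elements containing $F$ be coarse. Since $\jump u=\jump{w_h}=0$, the sum $\jump\psi+\jump{L_h}$ is constant on $F$. Hence $|Q_e\jump\psi|\leq|Q_F\jump\psi|+\osc_F\jump{L_h}$. The trace and Poincar\'e inequalities give $|Q_F\jump\psi|\lesssim h_F^{1-d/2}\theta_F$. As $\jump{\nabla u}=0$, it suffices to prove
\begin{equation}\label{eq:claim2}
h_F^{-1}\osc_F\jump{L_h}+|Q_F\jump{\partial_{n_F}(w_h+L_h)}|\lesssim h_F^{-d/2}\theta_F .
\end{equation}

If $F$ is interior, the left hand side of \eqref{eq:claim2} is bounded by a multiple of
\[
\|\jump{\nabla w_h}\|_{\infty,F}+\varepsilon\max_{K:\,F\subset\partial K}\|\nabla^2w_h\|_{\infty,K}.
\]
Here $\jump{\nabla w_h}=\jump{\nabla(w_h-u^0)}$ is a polynomial on $F$. So the inverse inequality and \eqref{eq:etaK} give \eqref{eq:claim2}.

If $F\subset\Gamma_k\cap\partial K$, then $\phi_k=1$ on $F$, and on this face
\begin{align*}
L_h&=\varepsilon\partial_{\nu_k}w_h+\varepsilon\sum_{i\neq k}\phi_i\partial_{\nu_i}w_h,\\
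\partial_{\nu_k}(w_h+L_h)&=-\sum_{i\neq k}(\nu_i\cdot\nu_k)\phi_i\partial_{\nu_i}w_h+\varepsilon\sum_i\phi_i\,b_i\cdot\nu_k .
\end{align*}
For $i\neq k$ let $m_i:=\max_F\rho_i$. On $\Gamma_k$, the nonnegative function $\rho_i$ is either a positive constant or has a nonzero tangential gradient. Hence $m_i\gtrsim h_K$ by shape regularity. Moreover,
\[
\|\phi_i\|_{\infty,F}\leq h_K/m_i,\qquad Q_F\phi_i\leq(d-1)\varepsilon/m_i .
\]
The first bound is trivial if $m_i\leq h_K$. Otherwise, as $\varepsilon<h_K$, we have $\phi_i\leq\exp(1-m_i/h_K)\leq h_K/m_i$ on $F$. For the second bound, note that $\rho_i\geq m_i\lambda$ for one barycentric coordinate $\lambda$ of $F$, and that the distribution of $\lambda$ on $F$ has density at most $d-1$. Thus the left hand side of \eqref{eq:claim2} is bounded by a multiple of
\[
h_K^{-d/2}\Big(\varepsilon|w_h|_{2,K}+\sum_{i\neq k}\frac{\varepsilon}{m_i}|w_h|_{1,K}\Big)\lesssim h_K^{-d/2}\Big(\eta_K+\sum_{i\neq k}\frac{\varepsilon}{m_i}|u^0|_{1,K}\Big).
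\]
On $K$ we have $\rho_i+\rho_k\leq m_i+2h_K\lesssim m_i$. So $|u^0|_{1,K}\lesssim m_i\|M\|_{0,K}$ by \eqref{eq:edge}. This proves \eqref{eq:claim2}, and hence \eqref{eq:claim}.

Define $\delta_h\in V_{h0}$ by copying each interior degree of freedom from $\psi|_{K'}$. Here $K'$ is one element sharing that degree of freedom, chosen fine whenever possible. Then $I_K\psi=\delta_h=0$ on fine elements. The elements around any $e$ are linked through faces containing $e$, and one of these faces lies on $\partial\Omega$ if $e$ does. So, on a coarse $K$, each degree of freedom of $I_K\psi-\delta_h$ is a signed sum of boundedly many of the jumps in \eqref{eq:claim}. By \eqref{eq:scaling} and $\varepsilon<h_K$ on these elements,
\[
\|I_h\psi-\delta_h\|_{\varepsilon,h}^2\lesssim\sum_K\theta_K^2 .
\]
Take $v_h:=I_hu-\delta_h$. Since $y-\psi$ is piecewise quadratic, \eqref{eq:y} gives
\[
u-\beta_h-v_h=\psi-(I_h\psi-\delta_h).
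\]
The lemma follows from the last two displays and \eqref{eq:psi}.
\end{proof}

\begin{theorem}\label{thm:main}
Let $\Omega\subset\mathbb R^d$, $d\geq2$, be a bounded convex polytope, $\mathcal T_h$ a shape regular mesh, $f\in L^2(\Omega)$ and $0<\varepsilon\leq1$. The solutions $u$ of \eqref{problem} and $u_h$ of \eqref{method} satisfy
\begin{equation}\label{eq:main1}
\interleave u-u_h\interleave_{\varepsilon,h}\lesssim h\|f\|_0 .
\end{equation}
If $u^0\in H^s(\Omega)$ with $2\leq s\leq3$, then
\begin{equation}\label{eq:main2}
\interleave u-u_h\interleave_{\varepsilon,h}\lesssim\min\{\varepsilon,h\}\|f\|_0+h^{\min\{s-1,\ell\}}\|u^0\|_s .
\end{equation}
If the meshes are quasi-uniform, then, with a constant depending also on the quasi-uniformity,
\begin{equation}\label{eq:main3}
\varepsilon^{1/2}|u-u_h|_{2,h}\lesssim h^{1/2}\|f\|_0 .
\end{equation}
\end{theorem}
\begin{proof}
For $v_h\in V_{h0}$ put $\xi_h:=z_h-v_h\in V_{h0}$. Then
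\[
\|\xi_h\|_{\varepsilon,h}^2=A_h(u_h-u,\xi_h)+A_h(u-\beta_h-v_h,\xi_h).
\]
Choose $v_h=I_hu$ if $h\leq\varepsilon$, and take $v_h$ from Lemma~\ref{lem:approx2} otherwise. Lemmas~\ref{lem:consistency}--\ref{lem:approx2} and the triangle inequality yield
\[
\|u-u_h\|_{\varepsilon,h}\lesssim\min\{\varepsilon,h\}\|f\|_0+\eta .
\]
On a boundary face $F\subset\partial K$ we have $Q_F\partial_n(u-u_h)=0$, so
\[
h_F^{-1}\|\partial_n(u-u_h)\|_{0,F}^2\lesssim|u-u_h|_{2,K}^2 .
\]
Hence \eqref{eq:main2} follows from \eqref{eq:eta}. Taking $s=2$ and using \eqref{eq:H2} gives \eqref{eq:main1}.

For $\varepsilon\geq h$, \eqref{eq:main3} is a consequence of \eqref{eq:main1}. Let $\varepsilon<h$. By \eqref{eq:main1}, \eqref{eq:approx1} and the inverse inequality,
\[
|I_hu-z_h|_{2,h}\lesssim h^{-1}|I_hu-z_h|_{1,h}\lesssim\|f\|_0 .
\]
Quasi-uniformity also gives $|w_h|_{2,h}\lesssim|u^0|_2+h^{-1}\eta\lesssim\|f\|_0$. By \eqref{eq:layertrace},
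\[
\|S_2(u^0-w_h)\|_0\lesssim\varepsilon^{-1}(\varepsilon/h)^{1/2}\eta\lesssim(h/\varepsilon)^{1/2}\|f\|_0 .
\]
Therefore \eqref{eq:commute}, \eqref{eq:y2} and \eqref{eq:R} imply $|y-I_hy|_{2,h}\leq|y|_{2,h}\lesssim(h/\varepsilon)^{1/2}\|f\|_0$. Since $u-u_h=(y-I_hy)+(I_hu-z_h)$, we obtain \eqref{eq:main3}.
\end{proof}

\section{Lower Bounds}

We first show that a nonpolynomial correction is necessary on quasi-uniform meshes, even for smooth data.

\begin{theorem}\label{thm:poly}
Fix a degree $p\geq0$, a quasi-uniform family of meshes, and $f\in L^2(\Omega)$ with $\partial_nu^0\not\equiv0$ on $\partial\Omega$. There is $c>0$, independent of $\varepsilon$ and $h$, such that
\[
\varepsilon\|\nabla^2u-\tau_h\|_0\geq c\,\varepsilon^{1/2}\qquad\textrm{for }0<\varepsilon\leq ch
\]
and every piecewise polynomial tensor field $\tau_h$ of degree at most $p$.
\end{theorem}
\begin{proof}
In this proof the constants may also depend on $f$, $p$ and the quasi-uniformity. Choose $i$ and a compact subset $\Gamma'$ of the relative interior of $\Gamma_i$ with $\|g_i\|_{0,\Gamma'}>0$. Let $\Sigma:=\{x\in\Omega:\rho_i(x)<\varepsilon\}$. For small $\varepsilon$, $\Sigma$ contains $\Gamma'+(0,\varepsilon)\nu_i$. Integration along $\nu_i$ then gives
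\[
\|g_i\|_{0,\Sigma}\geq\varepsilon^{1/2}\|g_i\|_{0,\Gamma'}-\varepsilon|g_i|_1 .
\]
On $\Sigma$ we have $\phi_i\geq\exp(-1)$. For $k\neq i$ we have there
\[
\phi_k\leq\exp\big(1-(\rho_i+\rho_k)/\varepsilon\big)\leq\varepsilon/(\rho_i+\rho_k),
\]
so $|g_k\phi_k|\lesssim\varepsilon M$ by \eqref{eq:edge}. Theorem~\ref{thm:expansion} now yields $\varepsilon|u|_{2,\Sigma}\geq c_1\varepsilon^{1/2}$ for small $\varepsilon$, with $c_1>0$.

We may take $\tau_h$ to be the elementwise $L^2$ projection of $\nabla^2u$. Then $\varepsilon\|\tau_h\|_0\leq C\varepsilon^{1/2}$ by \eqref{intro:reg}. As $|K\cap\Sigma|\lesssim\varepsilon h^{d-1}$, the inverse inequality gives $\|\tau_h\|_{0,\Sigma}\leq C(\varepsilon/h)^{1/2}\|\tau_h\|_0$. Thus
\[
\varepsilon\|\nabla^2u-\tau_h\|_{0,\Sigma}\geq\big(c_1-C(\varepsilon/h)^{1/2}\big)\varepsilon^{1/2},
\]
and it suffices to take $c$ small.
\end{proof}

With $\varepsilon=ch$, the energy error of every piecewise polynomial method is thus at least of order $h^{1/2}$. Its error in the seminorm of \eqref{eq:main3} stays bounded away from zero. Next, the standard argument for Kolmogorov widths shows that the uniform rate in \eqref{eq:main1} is optimal.

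\begin{theorem}\label{thm:width}
Let $N\geq1$ and $0<\varepsilon\leq N^{-1/d}$. Let $Y\subset L^2(\Omega;\mathbb R^d)$ be a subspace of dimension at most $N$, possibly depending on $\varepsilon$. There is a nonzero $f\in C_0^\infty(\Omega)$ for which the solution of \eqref{problem} satisfies
\[
\inf_{q\in Y}\|\nabla u-q\|_0\gtrsim N^{-1/d}\|f\|_0 .
\]
\end{theorem}
\begin{proof}
Place $N+1$ disjoint balls of radius $\delta=c(\Omega)N^{-1/d}$ in $\Omega$. Put in each ball a scaled translate of one fixed smooth bump function. Some nonzero linear combination $u$ of these bumps has $\nabla u\perp Y$. It solves \eqref{problem} with $f:=\varepsilon^2\Delta^2u-\Delta u\neq0$. By scaling,
\[
\|f\|_0\lesssim(\varepsilon^2\delta^{-3}+\delta^{-1})|u|_1\lesssim N^{1/d}|u|_1=N^{1/d}\inf_{q\in Y}\|\nabla u-q\|_0 .\qedhere
\]
\end{proof}

\section{Equivalent Formulations}

The correction affects only the load vector.

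\begin{lemma}\label{lem:equiv1}
The function $u_h=z_h+\beta_h$ solves \eqref{method} if and only if $z_h\in V_{h0}$ satisfies
\begin{equation}\label{eq:equiv}
A_h(z_h,v_h)=\mathcal L_h(v_h)\quad\forall~v_h\in V_{h0},
\end{equation}
where
\[
\mathcal L_h(v_h):=(\nabla w_h-\nabla_h\beta_h,\nabla_hv_h)+\varepsilon\sum_{i=1}^m\sum_{F\in\mathcal F_h}(\nu_i\cdot n_F)\big(\phi_i\{\partial_{\nu_i}w_h\},\jump{\partial_{\nu_i}v_h}\big)_F .
\]
\end{lemma}
\begin{proof}
By \eqref{eq:commute}, $Q_K\nabla^2\beta_h=0$ on each $K$, so $(\nabla_h^2\beta_h,\nabla_h^2v_h)=0$. It remains to insert $\nabla^2\phi_i=\varepsilon^{-2}\phi_i\,\nu_i\otimes\nu_i$ into \eqref{method}.
\end{proof}

The new terms are integrals, over simplices, of polynomials times exponentials of affine functions. They have closed forms, and their number per element does not depend on $\varepsilon$ or $h$.

For $d=2$, the decoupling of \cite[Section~5]{HSW} carries over. Let $V_{h0}^{CR}$ be the vector Crouzeix-Raviart space with zero means on the boundary edges, and let $\mathcal Q_h$ be the space of piecewise constants with zero mean. By \cite[Theorem~4.1]{FalkMorley},
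\begin{equation}\label{eq:complex}
\curl_hV_{h0}=\{\omega_h\in V_{h0}^{CR}:\div_h\omega_h=0\}.
\end{equation}

\begin{lemma}
Let $d=2$. The solution $z_h$ of \eqref{eq:equiv} is obtained by finding successively $r_h\in V_{h0}$, $(\gamma_h,p_h)\in V_{h0}^{CR}\times\mathcal Q_h$ and $z_h\in V_{h0}$ such that
\begin{align*}
(\curl_hr_h,\curl_hv_h)&=\mathcal L_h(v_h)&&\forall~v_h\in V_{h0},\\
(\gamma_h,\omega_h)+\varepsilon^2(\nabla_h\gamma_h,\nabla_h\omega_h)+(\div_h\omega_h,p_h)&=(\curl_hr_h,\omega_h)&&\forall~\omega_h\in V_{h0}^{CR},\\
(\div_h\gamma_h,q_h)&=0&&\forall~q_h\in\mathcal Q_h,\\
(\curl_hz_h,\curl_hv_h)&=(\gamma_h,\curl_hv_h)&&\forall~v_h\in V_{h0}.
\end{align*}
\end{lemma}
\begin{proof}
The first and last problems are coercive, and the middle one uses the inf-sup stable Crouzeix-Raviart pair. So all three are uniquely solvable. The last two equations and \eqref{eq:complex} give $\gamma_h=\curl_hz_h$. Taking $\omega_h=\curl_hv_h$ in the second equation and using the first gives \eqref{eq:equiv}.
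\end{proof}

Hence the method \eqref{method} requires the same linear solves as the uncorrected method of \cite{HSW}.

\end{document}
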